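\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\CC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\FF}{\mathbb F}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Min}{\operatorname{Min}}
\newcommand{\eps}{\varepsilon}

\title{Tight Bounds for the Fredman--Khachiyan Algorithms\\
for Monotone Boolean Duality Testing}
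\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a constant factor in the exponent, the worst-case number of
recursive calls of the two duality testing algorithms of Fredman and Khachiyan on
inputs of size $N$. Algorithm A, branching on a most frequent variable, makes
$N^{\Omega(\log^2N)}$ calls on an explicit family, however ties are broken.
Algorithm B makes $N^{\Omega(\log N/\log\log N)}$ calls on an explicit family,
whichever variables it selects. Both bounds match the upper bounds of 1996 and
remain valid under memoization. They improve Elbassioni's recent bounds
$N^{\Omega(\log N)}$ and $N^{\Omega(\sqrt{\log N/\log\log N})}$.
The branching rule matters for Algorithm A: a different rule, which the
algorithm also permits, needs only $N^{O(\log N)}$ calls on every dual pair.
The same argument shows that a Boolean function with a CNF of $s$ clauses and a DNF
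of $t$ terms has a decision tree with at most $2(st)^{\ln(s+t)}$ leaves. This
removes a logarithmic factor from the exponent in the bound of Ehrenfeucht and
Haussler, and matches the lower bound of Jukna, Razborov, Savick\'y and Wegener.
Finally, we give hypergraphs on $n$ vertices, with $N=O(n^8)$, on which Berge
multiplication generates $2^{\Omega(\sqrt n)}$ intermediate transversals under
every edge ordering. All the results are unconditional.
\end{abstract}

\section{Introduction}

Let $U$ be a finite set of vertices. A \emph{hypergraph} on $U$ is a family $\HH$
of subsets of $U$, its \emph{edges}. We write $\Min(\HH)$ for the family of
inclusion-minimal edges, and say that $\HH$ is \emph{reduced} when no edge contains
another. A set that intersects all the edges is a \emph{transversal}, and $\Tr(\HH)$
is the family of minimal transversals. For reduced $\HH$, the two sides of
\[
 F_\HH(x):=\bigwedge_{E\in\HH}\bigvee_{u\in E}x_u
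          =\bigvee_{T\in\Tr(\HH)}\bigwedge_{u\in T}x_u
\]
are the irredundant CNF and DNF of a monotone Boolean function. We call
$(\HH,\Tr(\HH))$ a \emph{dual pair}, or \emph{the pair of} $F_\HH$.
The \emph{monotone Boolean duality testing problem} asks whether two given reduced
hypergraphs $\HH,\LL$ form a dual pair. The related \emph{dualization problem} asks
for $\Tr(\HH)$ given $\HH$. See \cite{EMG08} for a survey and for applications.

Fredman and Khachiyan \cite{FK96} tested duality on inputs of size $N$ by two
recursive procedures: Algorithm A, in time $N^{O(\log^2N)}$, and Algorithm B, in time
$N^{O(\log N/\log\log N)}$. The second bound was the best known for thirty years.
Kobayashi, Kurita and Wasa \cite{KKW26} recently ruled out time
$N^{o(\sqrt{\log N/\log\log N})}$ under the Exponential Time Hypothesis, and
Elbassioni, Gajjala and Ray \cite{EGR26} then reached
$N^{O(\sqrt{\log N/\log\log N})}$ with a new algorithm. These results do not say how
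fast the two classical procedures really are. The work closest to ours is that of
Elbassioni \cite{Elb26}, who proved that all executions of A make
$N^{\Omega(\log N)}$ calls on the read-once functions of Gurvich and Khachiyan
\cite{GK97}, and that all executions of B make
$N^{\Omega(\sqrt{\log N/\log\log N})}$ calls on a symmetric version of the padded
hypergraphs of \cite{KKW26}. He left the gaps to the upper bounds open. In particular,
it remained possible that B is as fast as the algorithm of \cite{EGR26}.

In this paper we close both gaps. For Algorithm A the answer depends on how the
branching variable is selected. The obvious way to satisfy the algorithm's frequency
requirement is to take a most frequent variable. We show that this rule, and every
constant-factor approximation of it, can be forced to make $N^{\Omega(\log^2N)}$ calls
(Theorem~\ref{thm:A}). We also give a polynomial-time rule that satisfies the same
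requirement and makes only $N^{O(\log N)}$ calls (Theorem~\ref{thm:balanced}).
Hence Elbassioni's bound is the best one that can hold for all executions of A.
For Algorithm B no rule helps: every execution on our family makes
$N^{\Omega(\log N/\log\log N)}$ calls (Theorem~\ref{thm:B}). Our two lower bounds count
only calls with different inputs, so they allow memoization, which the model of
\cite{Elb26} excludes.

The new branching rule has a consequence outside duality testing. Ehrenfeucht and
Haussler \cite{EH89} showed that a function of $n$ variables whose CNF and DNF have
$\mu$ clauses and terms in total has a decision tree of size
$2^{O(\log n\log^2\mu)}$. Jukna, Razborov, Savick\'y and Wegener \cite{JRSW99} gave
functions that require size $2^{\Omega(\log^2\mu)}$. To our knowledge, the need for the
factor $\log n$ had remained undecided. Theorem~\ref{thm:DT} removes it, for all Boolean
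functions.

Lower bounds have also been sought for algorithms that generate $\Tr(\HH)$ directly;
a recent example is \cite{HS26}. For Berge multiplication with its best edge ordering,
Takata \cite{Tak07} proved $N^{\Omega(\log\log N)}$, and Elbassioni \cite{Elb26} raised
this to $N^{\Omega(\sqrt{\log N/\log\log N})}$. Boros, Elbassioni and Makino
\cite{BEM10} showed that some ordering always gives subexponential time.
Theorem~\ref{thm:berge} gives the lower bound $2^{N^{\Omega(1)}}$, so a
quasi-polynomial ordering need not exist. Table~\ref{tab:results} collects the
comparisons.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{llll}
\hline
Procedure & Lower bound \cite{Elb26} & Known upper bound & This paper\\
\hline
A, most frequent variable & $N^{\Omega(\log N)}$ & $N^{O(\log^2N)}$
   & $N^{\Omega(\log^2N)}$\\
A, best permitted variables & $N^{\Omega(\log N)}$ & $N^{O(\log^2N)}$
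   & $N^{O(\log N)}$\\
B, any variables & $N^{\Omega(\sqrt{\log N/\log\log N})}$
   & $N^{O(\log N/\log\log N)}$ & $N^{\Omega(\log N/\log\log N)}$\\
Berge, best ordering & $N^{\Omega(\sqrt{\log N/\log\log N})}$
   & subexponential & $2^{\Omega(N^{1/16})}$\\
\hline
\end{tabular}
\caption{Worst-case bounds. The known upper bounds are from \cite{FK96,BEM10}.}
\label{tab:results}
\end{table}

\section{Preliminaries}

We write $\log$ for the binary logarithm and $[n]$ for $\{1,\ldots,n\}$.
As in \cite{Elb26}, the size of a pair $(\HH,\LL)$ on $U$ is
\begin{equation}\label{eq:size}
 N=2+|U|+\sum_{E\in\HH}(1+|E|)+\sum_{T\in\LL}(1+|T|).
\end{equation}
Its \emph{length} is $\mu=|\HH|+|\LL|$ and its \emph{volume} is $V=|\HH||\LL|$.
The \emph{frequency} $\alpha_\HH(v)$ is the fraction of the edges of $\HH$ that
contain $v$, and we put $\alpha(v)=\max\{\alpha_\HH(v),\alpha_\LL(v)\}$.

Each call of either algorithm first reduces its two families and checks some necessary
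conditions for duality. On a dual pair these checks succeed, and all the prescribed
subcalls are made. The algorithms may swap the two families; we always keep $\HH$ for the
clauses and $\LL$ for the terms.

\emph{Algorithm A} stops if $V\le1$. Otherwise it selects an \emph{admissible}
vertex, meaning one with $\alpha(v)\ge1/\log\mu$, and calls itself on the two pairs
in the following lemma.

\begin{lemma}[Restrictions \cite{FK96}]\label{lem:restrict}
For reduced $\HH,\LL$ and a vertex $v$, put
\begin{align*}
 (\HH_1,\LL_1)&=\bigl(\Min\{E\in\HH:v\notin E\},\ \Min\{T\setminus\{v\}:T\in\LL\}\bigr),\\
 (\HH_0,\LL_0)&=\bigl(\Min\{E\setminus\{v\}:E\in\HH\},\ \Min\{T\in\LL:v\notin T\}\bigr).
\end{align*}
Then $(\HH,\LL)$ is dual if and only if both of these pairs are dual. In that case
$(\HH_b,\LL_b)$ is the pair of the restriction of $F_\HH$ to $x_v=b$.
\end{lemma}

In particular, a restriction never increases the number of clauses or of terms.

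\emph{Algorithm B} stops if $\min\{|\HH|,|\LL|\}\le2$. Otherwise it selects a vertex
$v$ occurring in the pair, and compares its two frequencies with
\[
 \eps(V)=1/\chi(V),\qquad\text{where }\chi(V)^{\chi(V)}=V.
\]
The comparison decides which of three decompositions is used. Only one of them will
concern us.

\begin{lemma}[Secondary calls {\cite[Section 4]{FK96}}; see {\cite[Lemma 4.7]{Elb26}}]
\label{lem:secondary}
Suppose that B, called on a dual pair, selects a vertex $v$ with
$0<\alpha_\LL(v)\le\eps(V)<\alpha_\HH(v)$. Then, besides a call for the restriction
$x_v=0$, it makes one \emph{secondary call} for each $E\in\HH$ containing $v$.
After reduction, the input of this call is the pair of the function obtained from
$F_\HH$ by setting $x_v=1$ and $x_u=0$ for all $u\in E\setminus\{v\}$.
\end{lemma}

\begin{remark}[Executions and memoization]\label{rem:model}
An \emph{execution} is the tree of calls produced by some sequence of vertex
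selections. We bound from below the number of different reduced inputs in this tree,
regarded as pairs of families on labeled vertices. Such a bound also applies to an
implementation that stores solved pairs in a table. Indeed, replacing each table
lookup by a copy of the computation that created the entry gives an execution without a
table, with the same inputs and the same selections on them.
\end{remark}

For hypergraphs on disjoint vertex sets, let
$\cA\star\cB=\{A\cup B:A\in\cA,\ B\in\cB\}$.

\begin{lemma}[Disjunction on disjoint variables]\label{lem:or}
Let $\cA,\cB$ be nonempty reduced hypergraphs with nonempty edges, on disjoint
vertex sets. Then $\cA\star\cB$ is reduced, it represents $F_\cA\vee F_\cB$, and
$\Tr(\cA\star\cB)$ is the disjoint union of $\Tr(\cA)$ and $\Tr(\cB)$.
A vertex of either factor has the same frequency in $\cA\star\cB$ as in that factor.
\end{lemma}
\begin{proof}
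We have $A\cup B\subseteq A'\cup B'$ exactly when $A\subseteq A'$ and
$B\subseteq B'$. This gives reducedness and the assertion on frequencies. A set
misses an edge of $\cA\star\cB$ exactly when it misses an edge of each factor.
So the transversals of $\cA\star\cB$ are those of $\cA$ together with those of $\cB$.
Minimal transversals of different factors are nonempty and disjoint, so neither
contains the other.
\end{proof}

\section{An $N^{\Omega(\log^2N)}$-lower bound for Algorithm A}

\subsection{Greedy executions}

\begin{definition}[Greedy execution]
Let $0<\theta\le1$. An execution of A is \emph{$\theta$-greedy} if, at every
nonterminal call, the selected vertex $v$ satisfies
$\alpha(v)\ge\theta\max_u\alpha(u)$ in the current pair.
\end{definition}

Selecting a most frequent vertex gives a $1$-greedy execution. On a dual pair this
selection is always admissible \cite{FK96}. Maximizing $\alpha_\HH(v)+\alpha_\LL(v)$
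is $\frac12$-greedy. The proof below uses greediness and does not use admissibility.

We shall construct a pair with $N^{\Omega(1)}$ decoy vertices. Setting a decoy to zero
removes no clause, and a decoy remains the most frequent vertex until
$\Omega(\log^2N)$ decoys have been set to one. To keep all other vertices infrequent,
we take a disjunction with the function of Gurvich and Khachiyan.

\subsection{The read-once family}

Let $f_1=x_1\vee x_2$, and let
$f_{k+1}=(f_k^{(1)}\wedge f_k^{(2)})\vee(f_k^{(3)}\wedge f_k^{(4)})$, where the four
copies of $f_k$ share no variable. Write $(\mathcal G_k,\mathcal T_k)$ for the pair of
$f_k$, and $U_k$ for its vertex set.

\begin{lemma}[Sizes and frequencies \cite{GK97}]\label{lem:GK}
Put $K=2^k$. Then $|U_k|=K^2/2$, $|\mathcal G_k|=2^{K-2}$ and
$|\mathcal T_k|=2^{K-1}$. Every vertex has frequency $2/K$ in $\mathcal G_k$ and
$1/K$ in $\mathcal T_k$.
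\end{lemma}
\begin{proof}
By Lemma~\ref{lem:or} and its dual,
$|\mathcal G_{k+1}|=4|\mathcal G_k|^2$ and
$|\mathcal T_{k+1}|=2|\mathcal T_k|^2$, and the sizes of clauses and terms double
at each step. Induction gives the stated counts, with clauses of size $K$ and terms of
size $K/2$. Swapping the two inputs of a gate is a symmetry of $f_k$, and these swaps
act transitively on $U_k$. Thus each frequency equals the common edge size divided by
$|U_k|$.
\end{proof}

\subsection{The decoy hypergraph}

Fix $\theta$, and fix a power of two $c\ge16/\theta$. Let $m$ be a power of two,
sufficiently large in terms of $c$, and define $k$ by $K=2^k=cm$.

The set $X$ of \emph{decoys} is the union of $2m^2$ disjoint \emph{blocks} $X_\beta$,
$\beta\in[m]\times[2m]$, each of size $2^m$. The sets $\{g\}\times[2m]$ are the
\emph{rows} of the index set. Let $\cS$ consist of all $m$-element sets of indices that
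lie within one row, and put $X_S=\bigcup_{\beta\in S}X_\beta$ for $S\in\cS$.
Introduce further vertices
\[
 Y=\{y_S:S\in\cS\}\cup\{y_u:u\in X\},\qquad
 M:=|Y|=m\binom{2m}{m}+2m^22^m\le2m4^m,
\]
and a set $Z$ of $M^2$ vertices, one of which is called $z_0$. The hypergraph $\CC$
has three kinds of edges:
\[
\begin{array}{lll}
 \text{\emph{pair edges}} & \{y,y'\} & (y,y'\in Y,\ y\ne y'),\\[2pt]
 \text{\emph{main edges}} & \{y_S,z\}\cup X_S & (S\in\cS,\ z\in Z),\\[2pt]
 \text{\emph{tag edges}}  & \{y_u,z_0,u\} & (u\in X).
\end{array}
\]
The pair edges keep the number of minimal transversals small. The main edges make the
decoys frequent. The tag edges record which decoys have been set to one, and are needed
only to handle memoization. Taking $U_k$ disjoint from $X\cup Y\cup Z$, our input is
\begin{equation}\label{eq:Ainput}
 \HH^A_m=\CC\star\mathcal G_k,\qquad \LL^A_m=\Tr(\HH^A_m).
\end{equation}

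For a partial assignment $\rho$ to decoys, let $R_\rho$ and $Q_\rho$ be the sets of
vertices assigned one and zero, respectively, and put
\[
 \CC_\rho=\{C\setminus Q_\rho:C\in\CC,\ C\cap R_\rho=\varnothing\}.
\]

\begin{lemma}[Restricted pairs]\label{lem:Apairs}
For every such $\rho$, different surviving edges of $\CC$ give different members of
$\CC_\rho$, the family $\CC_\rho$ is reduced, and $|\Tr(\CC_\rho)|\le2^{4m}$.
The restriction of $F_{\HH^A_m}$ by $\rho$ has the pair
\[
 (\HH_\rho,\LL_\rho)
 =\bigl(\CC_\rho\star\mathcal G_k,\ \Tr(\CC_\rho)\cup\mathcal T_k\bigr),
\]
and this pair determines $R_\rho$. The size of the input \eqref{eq:Ainput} satisfies
$\log N=\Theta(m)$.
\end{lemma}
\begin{proof}
Every edge of $\CC$ has exactly two vertices in $Y\cup Z$, and different edges have
different such pairs. Deleting decoys therefore creates no equality or containment
between edges. All pair edges survive, so $\CC_\rho$ is nonempty, and
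Lemma~\ref{lem:or} gives the displayed pair. A decoy $u$ lies outside $R_\rho$ if and
only if some edge of $\HH_\rho$ contains both $y_u$ and $z_0$. Hence the pair
determines $R_\rho$.

A transversal of $\CC$ omits at most one vertex of $Y$, and $Y$ itself is a
transversal. A transversal omitting $y_S$ must contain all of $Z$ or a vertex of $X_S$.
One omitting $y_u$ must contain $z_0$ or $u$. In each case the stated vertices,
together with the rest of $Y$, already form a transversal. Consequently
\[
 |\Tr(\CC)|\le1+M(1+m2^m)\le4m^28^m\le2^{4m}.
\]
By Lemma~\ref{lem:restrict}, the same bound holds for $\CC_\rho$.

Finally, $|\HH^A_m|\le(M^2+M^3)2^{K-2}$ and $|\LL^A_m|\le2^{4m}+2^{K-1}$, and there
are $2^{O(m)}$ vertices. Since also $N\ge2^{K-1}$, we get $\log N=\Theta(m)$, with
constants depending on $c$.
\end{proof}

\subsection{Forcing the algorithm to branch on decoys}

A \emph{selector} is an assignment to $X$ with exactly one true vertex in each block.
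Call a partial assignment $\rho$ to decoys \emph{shallow} if it extends to a selector
and $|R_\rho|<m(m-1)$.

\begin{lemma}[Frequencies after a shallow assignment]\label{lem:Afreq}
Let $\rho$ be shallow. In the pair $(\HH_\rho,\LL_\rho)$, some decoy $u$ has
$\alpha(u)\ge1/(4m)$, while every vertex $v\notin X$ has
$\alpha(v)\le2/K<\theta/(4m)$.
\end{lemma}
\begin{proof}
Call $S\in\cS$ \emph{live} if $X_S\cap R_\rho=\varnothing$, and let $\sigma$ be the
number of live sets. There are $m$ rows and $|R_\rho|<m(m-1)$, so in some row at most
$m-2$ blocks meet $R_\rho$. This row alone gives
\[
 \sigma\ge\binom{m+2}{m}>\frac{m^2}2.
\]
Exactly $\sigma M^2$ main edges survive, and there are at most $\binom M2+M\le M^2$
other edges. Thus
\begin{equation}\label{eq:Ccount}
 \sigma M^2\le|\CC_\rho|\le2\sigma M^2.
\end{equation}

Each live set contains $m$ of the $2m^2$ indices. Some index $\beta$ therefore belongs
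to at least $\sigma/(2m)$ live sets, and in particular $X_\beta$ misses $R_\rho$.
Take a selector extending $\rho$, and let $u$ be its true vertex in $X_\beta$. Then $u$
is unassigned, and it lies in at least $\sigma M^2/(2m)$ edges of $\CC_\rho$.
By \eqref{eq:Ccount} and Lemma~\ref{lem:or}, its frequency in $\HH_\rho$ is at least
$1/(4m)$.

A vertex of $Y$ lies in at most $M-1+M^2$ edges of $\CC_\rho$, and a vertex of $Z$ lies
in at most $M$. So a vertex of $Y\cup Z$ has frequency at most $2/\sigma<4/m^2$ in
$\HH_\rho$. Its frequency in $\LL_\rho$ is at most
\[
 |\Tr(\CC_\rho)|/|\mathcal T_k|\le2^{4m-K+1}\le2^{1-12m}.
\]
Both quantities are at most $2/K=2/(cm)$ for large $m$. By Lemmas~\ref{lem:or}
and~\ref{lem:GK}, a vertex of $U_k$ has frequency $2/K$ in $\HH_\rho$ and at most
$1/K$ in $\LL_\rho$. Finally, $2/K\le\theta/(8m)$ by the choice of $c$.
\end{proof}

\begin{theorem}[Tight lower bound for Algorithm A]\label{thm:A}
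Fix $0<\theta\le1$. For all sufficiently large powers of two $m$, every
$\theta$-greedy execution of Algorithm A on $(\HH^A_m,\LL^A_m)$ contains at least
\[
 2^{m^2(m-1)}=N^{\Omega(\log^2N)}
\]
calls with pairwise different inputs. In particular, with the most frequent variable
rule and any way of breaking ties, the worst-case number of calls of Algorithm A is
$N^{\Theta(\log^2N)}$.
\end{theorem}
\begin{proof}
Fix the execution and put $h=m(m-1)$. Given a selector $\xi$, walk down from the root,
always taking the child that agrees with $\xi$. Suppose that the assignment $\rho$
made so far is shallow. The call is not terminal, because
$|\HH_\rho||\LL_\rho|\ge|\mathcal G_k||\mathcal T_k|>1$. By Lemma~\ref{lem:Afreq} the
selected vertex is a decoy, so the walk can continue. Each step assigns a new vertex
and increases $|R_\rho|$ by at most one. The walk therefore reaches a call with
$|R_\rho|=h$. Denote this set of $h$ decoys by $R(\xi)$.

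All the vertices of $R(\xi)$ are true in $\xi$. A fixed set of $h$ decoys is true in at
most a $2^{-mh}$ fraction of the selectors, since the blocks have size $2^m$. Hence
$R(\xi)$ takes at least $2^{mh}$ values. By Lemma~\ref{lem:Apairs}, different values
belong to calls with different inputs, and $m=\Theta(\log N)$. The matching upper
bound is that of \cite{FK96}.
\end{proof}

\section{An $N^{O(\log N)}$-upper bound for Algorithm A with balanced branching}

The decoys mislead a greedy execution because they give progress in only one of the
two branches. We now show that some variable always has a favorable trade-off between
its two branches. Monotonicity plays no role in this, so we work with general Boolean
functions.

\subsection{A product measure adapted to the frequencies}

A \emph{subcube} of $\{0,1\}^U$ is the set of extensions of a partial assignment.
A \emph{cover} of $f\colon\{0,1\}^U\to\{0,1\}$ is a pair $(\cA_0,\cA_1)$ of lists of
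subcubes such that the union of $\cA_c$ is $f^{-1}(c)$. The clauses of a CNF for $f$
supply $\cA_0$, and the terms of a DNF supply $\cA_1$. The length and the volume of the
cover are $\mu=|\cA_0|+|\cA_1|$ and $V=|\cA_0||\cA_1|$.

Suppose $V\ge1$. Let $\kappa_c(u,b)$ be the fraction of the subcubes in $\cA_c$ that
fix $x_u$ to $1-b$, and put
\[
 \delta(u,b)=\kappa_0(u,b)+\kappa_1(u,b).
\]
Setting $x_u=b$ eliminates exactly these subcubes. The others give a cover of the
restricted function, of volume
\begin{equation}\label{eq:shrink}
 V_b=(1-\kappa_0(u,b))(1-\kappa_1(u,b))\,V\le e^{-\delta(u,b)}V.
\end{equation}

The frequent variable of \cite{EH89,FK96} is found by observing that some subcube of
the cover has uniform measure at least $1/\mu$. We make the same observation for a
biased measure, whose biases are read off from the numbers $\delta(u,b)$. Charging the
two values of a variable unequally is in the spirit of the asymmetric Prover--Delayer
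game \cite{BGL13}.

\begin{lemma}[Balanced variable]\label{lem:balanced}
Every cover with $V\ge1$ has a variable $u$ such that
\begin{equation}\label{eq:balanced}
 \mu^{-\delta(u,0)}+\mu^{-\delta(u,1)}\le1.
\end{equation}
For this variable, both $\delta(u,0)$ and $\delta(u,1)$ are positive.
\end{lemma}
\begin{proof}
Let $C\in\cA_c$ fix the variables in $D_C\subseteq U$, giving $x_u$ the value $C(u)$.
Each subcube in $\cA_{1-c}$ is disjoint from $C$, so it fixes some $u\in D_C$ to
$1-C(u)$. As $\cA_{1-c}$ is nonempty, $D_C$ is nonempty and
\begin{equation}\label{eq:cross}
 \sum_{u\in D_C}\delta(u,C(u))\ge\sum_{u\in D_C}\kappa_{1-c}(u,C(u))\ge1.
\end{equation}
Suppose that $s_u:=\mu^{-\delta(u,0)}+\mu^{-\delta(u,1)}$ exceeds one for every $u$.
Choose the coordinates of $x$ independently, with
\[
 \Pr[x_u=b]=\mu^{-\delta(u,b)}/s_u<\mu^{-\delta(u,b)}.
\]
By \eqref{eq:cross}, every subcube $C$ of the cover satisfies
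\[
 \Pr[x\in C]<\prod_{u\in D_C}\mu^{-\delta(u,C(u))}\le\frac1\mu.
\]
The union of the $\mu$ subcubes then has probability less than one. This is impossible,
since the union is the whole cube. So \eqref{eq:balanced} holds for some $u$. Both
of its summands are positive, hence both are smaller than one, which proves the last
assertion.
\end{proof}

\begin{lemma}[Counting leaves]\label{lem:leaves}
Let $\lambda\ge1$, and label the nodes of a finite binary tree by nonnegative integers.
Suppose that every internal node has a label $V\ge2$ and two children whose labels
satisfy
\[
 V_0,V_1\le V-1,\qquad V_0^\lambda+V_1^\lambda\le V^\lambda.
\]
Then a node with label $V$ has at most $\max\{1,V\}^\lambda$ leaves in its subtree.
\end{lemma}
\begin{proof}
The claim is clear at a leaf. At an internal node, induction gives at most
$\max\{1,V_0\}^\lambda+\max\{1,V_1\}^\lambda$ leaves. If $V_0,V_1\ge1$, this is at most
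$V^\lambda$ by hypothesis. Otherwise it is at most $1+(V-1)^\lambda\le V^\lambda$.
\end{proof}

\subsection{Decision trees and the balanced rule}

\begin{theorem}[Decision trees from a CNF and a DNF]\label{thm:DT}
Let $s,t\ge1$. A Boolean function, not necessarily monotone, that has a CNF with at
most $s$ clauses and a DNF with at most $t$ terms has a decision tree with at most
\[
 2(st)^{\ln(s+t)}=2^{O(\log^2(s+t))}
\]
leaves.
\end{theorem}
\begin{proof}
Put $\lambda=\max\{1,\ln(s+t)\}$, and start from the cover given by the two normal
forms. While the current cover has volume $V\ge2$, query a variable $u$ given by
Lemma~\ref{lem:balanced} and pass to the two restricted covers. The current length $\mu$
is at most $s+t$, so $\lambda\ge\ln\mu$. By \eqref{eq:shrink} and \eqref{eq:balanced},
\[
 V_0^\lambda+V_1^\lambda
 \le\bigl(e^{-\lambda\delta(u,0)}+e^{-\lambda\delta(u,1)}\bigr)V^\lambda
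 \le\bigl(\mu^{-\delta(u,0)}+\mu^{-\delta(u,1)}\bigr)V^\lambda\le V^\lambda.
\]
The integers $V_0,V_1$ are smaller than $V$, because both values of $\delta$ are
positive. Hence the process ends, and Lemma~\ref{lem:leaves} bounds its number of leaves
by $(st)^\lambda$. This equals $(st)^{\ln(s+t)}$, also in the case $s=t=1$.

At a leaf with $V=0$ the function is constant. At a leaf with $V=1$, two disjoint
subcubes cover the cube. They give opposite values to some variable, so that variable
determines the function, and one more query suffices.
\end{proof}

We turn this into a selection rule for Algorithm A. Let $\mu_0$ and $V_{\rm root}\ge1$
be the length and the volume of the original input, and fix
$\lambda=\lceil\log\mu_0\rceil$. Call a vertex $v$ \emph{balanced} for the current pair
$(\HH,\LL)$ if it is admissible, occurs in both families, and satisfies
\begin{equation}\label{eq:rule}
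 (1-\alpha_\HH(v))^\lambda+(1-\alpha_\LL(v))^\lambda\le1.
\end{equation}
These conditions can be tested exactly in polynomial time: \eqref{eq:rule} compares
rational numbers, and a frequency $a/b$ is at least $1/\log\mu$ if and only if
$\mu^a\ge2^b$. The \emph{balanced rule} selects any balanced vertex, and reports
nonduality if there is none.

\begin{theorem}[Upper bound for the balanced rule]\label{thm:balanced}
With the balanced rule, Algorithm A is correct and makes at most
$2V_{\rm root}^{\lambda}=N^{O(\log N)}$ calls on every input. On a dual input, the
computation is an execution of the original Algorithm A with admissible selections.
\end{theorem}
\begin{proof}
Consider a nonterminal call on a dual pair $(\HH,\LL)$ of length $\mu\le\mu_0$.
For the cover given by its clauses and terms, $\delta(v,1)=\alpha_\HH(v)$ and
$\delta(v,0)=\alpha_\LL(v)$. Lemma~\ref{lem:balanced} gives a vertex $v$ occurring in
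both families with
\[
 \mu^{-\alpha_\HH(v)}+\mu^{-\alpha_\LL(v)}\le1.
\]
The smaller summand is at most $1/2$, which says that $\alpha(v)\ge1/\log\mu$.
For $0\le a\le1$ we have $(1-a)^\lambda\le e^{-\lambda a}\le\mu^{-a}$, so
\eqref{eq:rule} holds as well. Thus a dual pair always has a balanced vertex. Together
with Lemma~\ref{lem:restrict}, this proves correctness and the last assertion.

On any pair of volume $V$, dual or not, the two children have volumes at most
$(1-\alpha_\HH(v))V$ and $(1-\alpha_\LL(v))V$. For a balanced $v$ they satisfy the
hypotheses of Lemma~\ref{lem:leaves}. So even if both children are always executed,
there are at most $V_{\rm root}^\lambda$ terminal calls, and at most twice as many calls
in total.
\end{proof}

Elbassioni's lower bound \cite[Theorem 3.6]{Elb26} applies to all executions of A, and
to a larger class of two-child variable-restriction procedures. The balanced rule
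belongs to that class, so his exponent $\log N$ cannot be improved in that
generality.

\section{An $N^{\Omega(\log N/\log\log N)}$-lower bound for Algorithm B}

\subsection{Padding by matchings}

We keep two ideas from \cite{KKW26,Elb26}. Each clause consists of one whole block
together with some padding from the other blocks, and many secondary calls reproduce the
construction with one block fewer. In \cite{Elb26} the padding comes from polynomial
evaluation over $\FF_q$, and a secondary call shrinks every remaining block by a factor
$q$. Then $t$ levels of recursion require $\log N=\Theta(t^2\log t)$. We pad by small
matchings instead. A secondary call removes only a few vertices from each remaining
block, and $d/2$ levels require only $\log N=\Theta(d\log d)$.

Let $d$ be a sufficiently large even integer, and put $p=\lceil\log d\rceil\le d/2$.
Take disjoint blocks $W_1,\ldots,W_d$, each with $d^3$ vertices. For all distinct
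$i,\ell\in[d]$, fix a set $\cP_{i,\ell}$ of $p$ two-element subsets of $W_\ell$, called
\emph{pairs}, in such a way that no vertex is in two pairs, within one set
$\cP_{i,\ell}$ or across different ones. There is room for this, as $2p(d-1)\le d^3$.

\begin{definition}[States]\label{def:state}
A \emph{state} $(I,B)$ consists of a set $I\subseteq[d]$ with $|I|\ge d/2$, and a set
$B$ obtained from $\bigcup_{\ell\in I}W_\ell$ by deleting exactly one vertex from each
pair in $\cP_{i,\ell}$, for all $i\notin I$ and $\ell\in I$. For $i\in I$, write
\[
 B_i=B\cap W_i,\qquad
 \cP_i^I=\bigcup_{\ell\in I\setminus\{i\}}\cP_{i,\ell}.
\]
The function of the state is
\begin{equation}\label{eq:Bfunction}
 F_{I,B}=\bigwedge_{i\in I}G_i,\qquad
 G_i=\bigvee_{u\in B_i}x_u\ \vee\bigvee_{\{u,u'\}\in\cP_i^I}(x_u\wedge x_{u'}).
\end{equation}
A \emph{choice set} for $i$ is a set formed by taking exactly one vertex from each pair
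in $\cP_i^I$.
\end{definition}

Our input $(\HH^B_d,\LL^B_d)$ is the pair of the state with $I=[d]$ and
$B=W_1\cup\cdots\cup W_d$. For a general state we use the abbreviations
\[
 r=|I|,\qquad b=|B_i|=d^3-p(d-r),\qquad s=|\cP_i^I|=p(r-1).
\]
They satisfy
\begin{equation}\label{eq:Bparams}
 rs\le pd^2\le d^3/2\le b\le d^3.
\end{equation}

\begin{lemma}[Sizes and frequencies]\label{lem:Bcounts}
Let $(\HH,\LL)$ be the pair of $F_{I,B}$. The edges of $\HH$ are the sets $B_i\cup A$,
where $i\in I$ and $A$ is a choice set for $i$. Moreover,
\[
 |\HH|=r2^s,\qquad b^r\le|\LL|\le(b+s)^r.
\]
The vertices occurring in the pair are exactly those of $B$, and every $v\in B$
satisfies
\[
 \alpha_\HH(v)\ge\frac1d,\qquad 0<\alpha_\LL(v)\le\frac{11}{d^3}.
\]
\end{lemma}
\begin{proof}
By distributivity, $G_i$ is the conjunction of the clauses $B_i\cup A$ over the $2^s$
choice sets $A$ for $i$. Such a set $A$ is disjoint from $B_i$ and has $s<b$ elements.
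Thus $B_i$ is the only one of the sets $B_\ell$ contained in $B_i\cup A$, and the clause
determines both $i$ and $A$. The $r2^s$ clauses are therefore distinct. They all have
size $b+s$, so they form a reduced family. A vertex of $B_i$ lies in all $2^s$ clauses
coming from $G_i$, which gives $\alpha_\HH(v)\ge1/r\ge1/d$.

A set consisting of one vertex from each $B_i$ satisfies every $G_i$. It contains no
pair, since each pair lies inside one block. Removing its vertex in $B_i$ therefore
falsifies $G_i$. So all $b^r$ such sets belong to $\LL$, and $\alpha_\LL(v)>0$ for every
$v\in B$.

Conversely, any $T\in\LL$ contains one of the $b+s$ displayed terms of each $G_i$, and
by minimality it is the union of these $r$ terms. Hence $|\LL|\le(b+s)^r$. Among all the
terms of all the $G_i$, a given vertex $v$ lies in at most two, namely one singleton and
at most one pair. So at most $2(b+s)^{r-1}$ members of $\LL$ contain $v$.
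By \eqref{eq:Bparams},
\[
 \alpha_\LL(v)\le\frac{2(b+s)^{r-1}}{b^r}\le\frac2b\,e^{rs/b}
 \le\frac{4e}{d^3}<\frac{11}{d^3}.\qedhere
\]
\end{proof}

\subsection{The secondary calls at a state}

\begin{lemma}[The decomposition is forced]\label{lem:Bforced}
For all sufficiently large $d$, the pair of every state is nonterminal for Algorithm B,
and each of its vertices satisfies $0<\alpha_\LL(v)\le\eps(V)<\alpha_\HH(v)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:Bcounts}, both families have more than two members, and
\[
 d^d<(d^3/2)^{d/2}\le V\le d\,2^{pd}(2d^3)^d.
\]
The lower bound gives $\chi(V)>d$, so $\eps(V)<1/d\le\alpha_\HH(v)$. The upper bound
gives $\chi(V)\le\chi(V)\log\chi(V)=\log V=O(d\log d)$. Hence
$\eps(V)\ge11/d^3\ge\alpha_\LL(v)$ once $d$ exceeds an absolute constant.
\end{proof}

\begin{lemma}[Secondary calls are states]\label{lem:Bchild}
Suppose that B is called on the pair of a state $(I,B)$ with $|I|>d/2$, and selects a
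vertex $v\in B_i$. Then, for every choice set $A$ for $i$, it makes a secondary call on
the pair of the state
\[
 \bigl(I\setminus\{i\},\ B\setminus(B_i\cup A)\bigr).
\]
\end{lemma}
\begin{proof}
The set $B_i\cup A$ is an edge containing $v$. By Lemmas~\ref{lem:Bforced}
and~\ref{lem:secondary}, there is a secondary call for the restriction that sets
$x_v=1$ and sets all other variables of $B_i\cup A$ to zero. This restriction satisfies
$G_i$.

Let $\ell\in I\setminus\{i\}$. The singleton terms of $G_\ell$ that survive are those in
$B_\ell\setminus A$. A pair in $\cP_{\ell,i}$ lies in $B_i$ and has a vertex other than
$v$, so its term vanishes. The remaining pairs of $G_\ell$ avoid $B_i$. They also
avoid $A$, since $A$ meets only pairs in the sets $\cP_{i,\ell'}$ and all pairs are
disjoint. Their terms are therefore unchanged. Finally, $A$ contains exactly one vertex
of each pair in $\cP_{i,\ell}$. So the displayed object is a state, and the restricted
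function is its function \eqref{eq:Bfunction}.
\end{proof}

\subsection{Counting different calls}

\begin{theorem}[Tight lower bound for Algorithm B]\label{thm:B}
For all sufficiently large even $d$, every execution of Algorithm B on
$(\HH^B_d,\LL^B_d)$ contains at least
\[
 d^{\,d^2/4}=N^{\Omega(\log N/\log\log N)}
\]
calls with pairwise different inputs. Hence, for every variable selection rule, the
worst-case number of calls of Algorithm B is $N^{\Theta(\log N/\log\log N)}$.
\end{theorem}
\begin{proof}
Fix the execution, and take a random walk from its root. At a call on a state with
$|I|>d/2$, the execution selects a vertex in some $B_i$. Draw a choice set $A$ for $i$
uniformly at random, and move to the call provided by Lemma~\ref{lem:Bchild}. After
$d/2$ steps the walk stops, at a state with $|I|=d/2$.

Fix one such state $(I^*,B^*)$. For the walk to stop there, two things must happen at
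every step. First, the index $i$ must lie outside $I^*$. Second, for each $\ell\in I^*$
and each pair in $\cP_{i,\ell}$, the set $A$ must take the vertex of that pair which is
absent from $B^*$. These are $pd/2$ independent fair choices. Given the earlier steps,
they all succeed with probability $2^{-pd/2}$. Thus the walk stops at $(I^*,B^*)$ with
probability at most $2^{-pd^2/4}$.

It follows that at least $2^{pd^2/4}\ge d^{d^2/4}$ different states occur in the
execution. The pair of a state determines $B$, by Lemma~\ref{lem:Bcounts}, and $B$
determines $I$. So these states give different inputs.

The original input has $d^4$ vertices, at most $d2^{pd}$ clauses, and between $d^{3d}$
and $(2d^3)^d$ terms. Therefore $\log N=\Theta(d\log d)$ and
$d=\Theta(\log N/\log\log N)$, whence $d^{d^2/4}=N^{\Omega(d)}$ has the stated form.
The matching upper bound is that of \cite{FK96}.
\end{proof}

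In particular, no selection rule, with or without memoization, lets Algorithm B attain
the running time $N^{O(\sqrt{\log N/\log\log N})}$ of \cite{EGR26}.

\section{Berge multiplication: an exponential lower bound for every ordering}

\subsection{The sequential method and the last edge}

Berge multiplication processes the edges of $\HH$ in some order $E_1,E_2,\ldots$, and
lists $\Tr(\{E_1,\ldots,E_j\})$ in full for each $j$. Its running time is at least the
size of the largest of these families. Here $N$ denotes the size \eqref{eq:size} of
$(\HH,\Tr(\HH))$, so it accounts for both the input and the output. We use the
observation of \cite[Section 5]{Elb26} that it suffices to make
$\Tr(\HH\setminus\{E\})$ large for every edge $E$, since some edge must come last.

It is convenient to describe $\HH$ through a set system. Attach to each vertex $u$ a
subset $S(u)$ of a ground set $\Omega$, and let the edges be
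\[
 E_\omega=\{u:\omega\notin S(u)\}\qquad(\omega\in\Omega).
\]
For a vertex set $T$, put $S(T)=\bigcap_{u\in T}S(u)$, with $S(\varnothing)=\Omega$.
Then
\begin{equation}\label{eq:miss}
 T\cap E_\omega=\varnothing\iff\omega\in S(T).
\end{equation}
We need a system in which an empty intersection is always witnessed by a few sets,
although every point is an irredundant intersection of many sets.

\subsection{A two-layer affine construction}

Let $q$ be a prime and $\Omega=\mathbb Z_2\times\FF_q^3$. The points $(j;a,b,c)$ with a
given $j$ form \emph{layer $j$}. For $j\in\mathbb Z_2$ and $g,i,h,t\in\FF_q$, define
\begin{align*}
 P_{j,g,i}&=\{(j;a,b,c):a=g\}\ \cup\ \{(j+1;a,b,c):b=g,\ a\ne i\},\\
 Q_{j,h,t}&=\{(j;a,b,c):a+b=h,\ c=t\}\ \cup\ \{(j+1;a,b,c):c=ha+t\}.
\end{align*}
Create two vertices $u$ with $S(u)=P_{j,g,i}$ for each triple $(j,g,i)$, and one vertex
with $S(u)=Q_{j,h,t}$ for each triple $(j,h,t)$. We call $S(u)$ the \emph{type} of $u$.
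There are $n=6q^2$ vertices. Let $\HH^{\rm S}_q=\{E_\omega:\omega\in\Omega\}$.

\begin{lemma}[Deleting one edge]\label{lem:delete}
The hypergraph $\HH^{\rm S}_q$ is reduced and has $2q^3$ edges. For every
$\omega\in\Omega$,
\[
 |\Tr(\HH^{\rm S}_q\setminus\{E_\omega\})|\ge2^q.
\]
\end{lemma}
\begin{proof}
Write $\omega=(j;g,h-g,t)$. Let $T$ consist of the vertex of type $Q_{j,h,t}$ and, for
each $i\in\FF_q$, one of the two vertices of type $P_{j,g,i}$. There are $2^q$ such
sets. In layer $j$, the conditions $a=g$, $a+b=h$ and $c=t$ leave only $\omega$.
In layer $j+1$, every value of $a$ is excluded. Hence $S(T)=\{\omega\}$, and by
\eqref{eq:miss} the set $T$ misses $E_\omega$ and meets every $E_{\omega'}$ with
$\omega'\ne\omega$. In particular $E_{\omega'}\not\subseteq E_\omega$, which proves the
first assertion.

It remains to check minimality. If the vertex of type $Q_{j,h,t}$ is removed from $T$,
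the intersection contains the whole plane $a=g$ of layer $j$. If the vertex of type
$P_{j,g,i}$ is removed, it contains $(j+1;i,g,hi+t)$. In both cases it contains a point
other than $\omega$, so an edge other than $E_\omega$ is missed.
\end{proof}

\begin{lemma}[Small transversals]\label{lem:eight}
Every minimal transversal of $\HH^{\rm S}_q$ has at most eight vertices.
\end{lemma}
\begin{proof}
Let $T$ be a transversal, so that $S(T)=\varnothing$. It suffices to find, for each
layer $\ell$, at most four vertices of $T$ whose sets have no common point in that
layer.

Identify layer $\ell$ with $\FF_q^3$. For $u\in T$, the part of $S(u)$ in this layer is
an affine subspace $A_u$, unless $u$ has a type $P_{\ell+1,g,i}$. In that case let $A_u$
be the plane $b=g$; the part of $S(u)$ is then $A_u$ without its points with $a=i$.
Put $A=\bigcap_{u\in T}A_u$. Intersect the subspaces one at a time, and keep a vertex
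only if it lowers the dimension or empties the intersection. This gives
$T'\subseteq T$ with $\bigcap_{u\in T'}A_u=A$, where $|T'|\le4$, and $|T'|\le3$ if
$A\ne\varnothing$. If $A=\varnothing$, we are done.

Suppose $A\ne\varnothing$. Since $S(T)=\varnothing$, each point of $A$ is excluded by a
vertex of $T$ of some type $P_{\ell+1,g,i}$, with $i$ equal to the coordinate $a$ of the
point. In particular, the coordinate $b$ has a constant value $g$ on $A$. If $a$ is
also constant on $A$, then one such vertex excludes all of $A$, and adding it to $T'$
finishes the proof.

We show that $a$ must be constant on $A$. Suppose it is not. Then $T$ has no vertex of a
type $P_{\ell,g',i}$, which would force $a=g'$ on $A$, and none of a type
$Q_{\ell,h,t}$, which would force $a=h-g$. Every vertex of $T$ of a type
$P_{\ell+1,g',i}$ has $g'=g$. There is at most one vertex of a type $Q_{\ell+1,h,t}$ in
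$T$, because the relation $c=ha+t$ at two points of $A$ with different values of $a$
determines $h$ and $t$. Take $h,t$ from this vertex, or arbitrarily if there is none.
Then the point $(\ell+1;g,h-g,t)$ belongs to $S(u)$ for every $u\in T$. This contradicts
$S(T)=\varnothing$.
\end{proof}

\begin{theorem}[Exponential lower bound for Berge multiplication]\label{thm:berge}
For every prime $q$, the hypergraph $\HH^{\rm S}_q$ has $n=6q^2$ vertices and
input--output size $N=O(n^8)$. Under every ordering of its edges, Berge multiplication
generates an intermediate family with at least
\[
 2^q=2^{\sqrt{n/6}}=2^{\Omega(N^{1/16})}
\]
members.
\end{theorem}
\begin{proof}
The edges contribute $O(q^3n)$ to \eqref{eq:size}. By Lemma~\ref{lem:eight}, the
minimal transversals contribute $O(n^8)$. Just before it processes the last edge
$E_\omega$, the algorithm has listed $\Tr(\HH^{\rm S}_q\setminus\{E_\omega\})$, and
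Lemma~\ref{lem:delete} applies.
\end{proof}

\begin{remark}[Comparison with the upper bound]
The ordering of \cite{BEM10} keeps the intermediate families of an $n$-vertex hypergraph
within $N^{O(\sqrt n\log n)}$. For $N=n^{O(1)}$ this is $2^{O(\sqrt n\log^2n)}$, so the
power $\sqrt n$ in Theorem~\ref{thm:berge} is the right one. The constant $1/16$ has not
been optimized.
\end{remark}

\section{Scope, explicitness, and concluding remarks}

\paragraph{Summary of the results.}
Both analyses in \cite{FK96} are tight up to the constant in the exponent. Algorithm A
makes $N^{\Theta(\log^2N)}$ calls in the worst case when it branches on a most frequent
variable (Theorem~\ref{thm:A}). With the best admissible selections its worst case on
dual pairs is $N^{\Theta(\log N)}$, by Theorem~\ref{thm:balanced} and \cite{Elb26}.
Algorithm B makes $N^{\Theta(\log N/\log\log N)}$ calls in the worst case under every
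selection rule (Theorem~\ref{thm:B}). The largest decision tree size forced by a CNF and
a DNF of total length $\mu$ is $2^{\Theta(\log^2\mu)}$, by Theorem~\ref{thm:DT} and
\cite{JRSW99}. Berge multiplication can require time $2^{N^{\Omega(1)}}$ under all
orderings (Theorem~\ref{thm:berge}).

\paragraph{Explicitness.}
The three families can be written down in time polynomial in $N$. For Algorithm A,
the proof of Lemma~\ref{lem:Apairs} lists the candidates for $\Tr(\CC)$, and the pair of
$f_k$ is built recursively. For Algorithm B, one reduces the list of
$(b+s)^d\le e\,b^d$ unions from the proof of Lemma~\ref{lem:Bcounts}. For Berge
multiplication, one tests the sets of at most eight vertices. The randomness in the
proofs serves only for counting and for the existence of a balanced variable.

\paragraph{Scope.}
The lower bounds concern the named procedures and say nothing about the complexity of
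duality testing itself. Theorem~\ref{thm:A} requires a greedy execution, and
Theorem~\ref{thm:balanced} shows that some restriction on the selections is unavoidable.
Theorems~\ref{thm:A} and~\ref{thm:B} allow equal subproblems to be merged. They do not
cover merging subproblems that are merely isomorphic, extra tests that accept dual
pairs early, or other decompositions. Whether the two bounds persist when isomorphic
subproblems are merged remains open, as do the exact constants in the exponents.

\end{document}
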